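\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bb}{\mathbf b}
\newcommand{\Bb}{\mathbf B}
\newcommand{\Bn}{{\mathbf B^\circ}}
\newcommand{\HF}{\mathbf H}
\newcommand{\PF}{\mathbf P}
\newcommand{\LF}{\mathbf L}
\newcommand{\ve}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\meas}{meas}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Splitting of Landau Levels]{On the Splitting of Landau Levels by a
Moderately Decaying Magnetic Field: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magnetic and electric perturbations with power-like decay split each Landau
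level into a cluster of eigenvalues. We give a short proof of the theorem of
Rozenblum and Tashchiyan on the distribution of these eigenvalues, under weaker
conditions. It consists in summing, in two ways, the squared overlaps of the
eigenfunctions with an explicit family of approximate eigenfunctions.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the eigenvalues of two-dimensional Schr\"odinger and
Pauli operators whose magnetic field $\Bn+\bb$ tends to a constant $\Bn>0$, and
whose electric potential $V$ tends to zero, at a power rate. Our aim is a
simple proof of the main result of Rozenblum and Tashchiyan
\cite[Theorem~6.1]{RT2}.

For $\bb=V=0$ the spectrum is a sequence of equidistant, infinitely degenerate
eigenvalues, the Landau levels \cite{Fock}. A decaying perturbation preserves
the essential spectrum \cite{Iwa}, but it may create discrete eigenvalues that
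accumulate at these levels. For $\bb=0$ the rate of accumulation was found by
Raikov \cite{Rai} when $V$ has power-like decay, and by Raikov and Warzel
\cite{RW} when $V$ decays rapidly.

A magnetic perturbation is harder to handle, because its vector potential
usually decays much more slowly than the field. The lowest level was studied by
Iwatsuka and Tamura \cite{IT1,IT2}, and all levels, for compactly supported
perturbations, in \cite{RT1}. For power-like decay, Ivrii
\cite[Theorem~11.3.17]{Ivr} obtained asymptotics with a remainder estimate by
microlocal methods, under an additional hyperbolicity condition (see the
discussion in \cite{RT2}). The theorem in \cite{RT2} needs no such condition.
It says that the eigenvalues of the Pauli operator near the $q$th level are
distributed like the values of the function $V+2q\bb$. The proof there
approximates the spectral subspaces by means of creation operators and
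commutator expansions of the resolvent, estimates the singular numbers of the
errors, and then applies the spectral asymptotics for Toeplitz operators due to
Iwatsuka and Tamura.

We use none of these tools, nor any known eigenvalue asymptotics. To each point
$y$ we attach an explicit function $\phi_y$, the radial Landau eigenfunction
for the field frozen at $y$, multiplied by a phase. A direct calculation shows
that $\phi_y$ is an approximate eigenfunction, with energy shifted from the
Landau level by $(V+2q\bb)(y)$ (Section~3). By dominated convergence,
$\int|(e_j,\phi_y)|^2dy\to1$ for the normalized eigenfunctions $e_j$ of the
cluster (Section~4). The theorem follows by interchanging the sum over $j$ with
the integral over $y$ (Section~5). The argument is the same for every $q$. It
requires bounds on first derivatives only, and decay $|x|^\beta$ with
$\beta<-1$ in place of $\beta<-2$. The description of the spectral subspaces,
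a separate result of \cite{RT2}, is not needed and is not discussed here.

The ingredients have a long history. The phase is that of the gauge covariant
perturbation theory of Cornean and Nenciu \cite{CN,Nen}, and coherent states
carrying it appear in \cite{MPR}. Approximate eigenfunctions and projection
kernels with a frozen field are used, for large fields on compact manifolds, by
Charles \cite{Cha}. The evaluation of traces by coherent states goes back to
Berezin \cite{Ber} and Lieb \cite{Lieb}; for Landau levels see \cite{LSY}. Our
contribution is to combine these ideas so that the slowly decaying vector
potential enters only a qualitative step, where it suffices that it tends to
zero.

\section{The magnetic operators}

\subsection{The constant field}
For $x=(x_1,x_2)\in\R^2$ we write $x^\perp=(-x_2,x_1)$ and
$\jp x=(1+|x|^2)^{1/2}$. Norms and scalar products are those of $L_2(\R^2)$,
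the product being linear in the first factor. An integer $q\ge0$ is fixed
throughout. Positive constants depending only on $q,\Bn,\bb,V$ and the decay
exponents are denoted by $C,c$.

Let $\Bn>0$, $A^\circ(x)=\frac12\Bn x^\perp$ and
$\HF^\circ=-(\nabla+iA^\circ)^2$. We recall the classical description of this
operator (see \cite{Fock} or \cite[Sect.~3.1]{RW}; the two sign conventions for
$A^\circ$ are related by complex conjugation). The spectrum of $\HF^\circ-\Bn$
consists of the Landau levels $\Lambda_k=2k\Bn$, $k=0,1,\dots$. Let $\ell_q$ be
the Laguerre polynomial of degree $q$, $\ell_q(0)=1$. The radial functions
\[
 g_s(u)=\frac{\sqrt{s\Bn}}{2\pi}\,\ell_q\Big(\frac{s|u|^2}{2}\Big)
 e^{-s|u|^2/4},\qquad s>0,\quad u\in\R^2,
\]
are unitary dilations of each other, and they satisfy
\begin{equation}\label{osc}
 \big(-\Delta+\tfrac14s^2|u|^2\big)g_s=(2q+1)s\,g_s,\qquad
 \|g_s\|^2=\rho:=\frac{\Bn}{2\pi}.
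\end{equation}
The orthogonal projection $P^\circ$ onto the null space of
$\LF^\circ=\HF^\circ-\Bn-\Lambda_q$ is given by
\begin{equation}\label{proj}
 (P^\circ f)(y)=(f,\phi^\circ_y),\qquad
 \phi_y^\circ(x)=e^{-iA^\circ(y)\cdot(x-y)}g_{\Bn}(x-y).
\end{equation}

\subsection{The perturbation}
We assume from now on that $\bb$ and $V$ are smooth real functions such that
\begin{equation}\label{hyp}
 |\bb|+|V|\le C\jp x^{\beta},\qquad
 |\nabla\bb|+|\nabla V|\le C\jp x^{\gamma},\qquad \gamma<\beta<-1.
\end{equation}
In \cite{RT2} it is required that $\bb,V\in S_\beta$ with $\beta<-2$. This
means that these functions are $O(|x|^\beta)$ and all their derivatives are
$O(|x|^{\beta-\delta})$ for some $\delta>0$, so \eqref{hyp} holds with
$\gamma=\beta-\delta$.

Let $\Bb=\Bn+\bb$, $A=A^\circ+a$ with $\curl a=\bb$, and $D=\nabla+iA$. We set
\[
 \HF=-D^2,\qquad \HF(V)=\HF+V,\qquad \PF_\pm(V)=\HF\pm\Bb+V.
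\]
These operators are essentially self-adjoint on $C_0^\infty(\R^2)$, as is any
magnetic Schr\"odinger operator with a smooth vector potential and a bounded
electric potential \cite{LS}. Hence their domain consists of all $f\in L_2$ for
which the distribution $D^2f$ is in $L_2$. We will compare the operator $\LF$
with the function $W$, where
\[
 \LF=\PF_-(V)-\Lambda_q,\qquad W=V+2q\bb.
\]

Different choices of $a$ give unitarily equivalent operators, and we take
$a(x)=x^\perp\int_0^1t\,\bb(tx)\,dt$. Then
\[
 |a(x)|\le\int_0^1|tx|\,|\bb(tx)|\,dt,\qquad
 |\dv a(x)|\le\int_0^1|tx|\,|(\nabla\bb)(tx)|\,dt.
\]
By \eqref{hyp} and dominated convergence, $a$ and $\dv a$ tend to zero at
infinity. This has a well-known consequence, cf.\ \cite{Bes}.

\begin{lemma}\label{compact}
Multiplication by a bounded function $m$ that tends to zero at infinity is
$\LF$-compact. The operators $\LF^\circ$ and $\LF$ have the same domain, and
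$\LF^\circ-\LF$ is $\LF$-compact.
\end{lemma}

\begin{proof}
Let $f$ run over a set bounded in the graph norm of $\LF$. Then $f$ and $Df$
are bounded in $L_2$, since $\|Df\|^2=(\HF f,f)$. By the interior elliptic
estimate, $f$ is bounded in the Sobolev space $H^2$ on every disk. So, by
Rellich's theorem, $f$ and $Df$ run over precompact sets in $L_2$ on every
disk. Since $m$ is small outside a large disk, both $m$ and $mD$ are
$\LF$-compact. On $C_0^\infty$ we have
\[
 \LF^\circ-\LF=2ia\cdot D+i\dv a+|a|^2+\bb-V,
\]
and each term on the right is of this kind. The domains coincide by the
Kato--Rellich theorem.
\end{proof}

By Weyl's theorem, $0$ is therefore the only point of the essential spectrum of
$\LF$ in $(-2\Bn,2\Bn)$.

\section{Approximate eigenfunctions}

The field frozen at the point $y$ is defined as
$s(y)=\max\{\Bb(y),\Bn/2\}$. This function is continuous, bounded, separated
from zero, and equal to $\Bb(y)$ outside a compact set. In particular,
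\begin{equation}\label{gauss}
 |s(y)-\Bb(y)|\le C\jp y^\gamma,\qquad |g_{s(y)}(u)|\le Ce^{-c|u|^2}.
\end{equation}
Writing $u=x-y$, we put
\begin{equation}\label{phi}
 \phi_y(x)=e^{-i\theta(x,y)}g_{s(y)}(u),\qquad
 \theta(x,y)=\int_0^1A(y+tu)\cdot u\,dt.
\end{equation}
Thus $\|\phi_y\|^2=\rho$, and for $\bb=0$ we recover $\phi_y^\circ$.

\begin{proposition}\label{quasi}
For every $y\in\R^2$, the function $\phi_y$ lies in the domain of $\LF$, and
\begin{equation}\label{quasi1}
 \|(\LF-W(y))\phi_y\|\le C\jp y^{\gamma}.
\end{equation}
\end{proposition}

\begin{proof}
We fix $y$, write $s=s(y)$, and differentiate in $x$. Subtracting
$\partial_j\theta$ from $A_j(x)=\int_0^1\frac{d}{dt}[tA_j(y+tu)]\,dt$, we get
\[
 A_j-\partial_j\theta
 =\sum_ku_k\int_0^1t\,(\partial_kA_j-\partial_jA_k)(y+tu)\,dt.
\]
In other words,
\[
 \tilde A:=A-\nabla\theta=\tfrac12h\,u^\perp,\qquad
 h=2\int_0^1t\,\Bb(y+tu)\,dt.
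\]
Since $g_s$ is radial, $\tilde A\cdot\nabla g_s(u)=0$. Therefore
\[
 e^{i\theta}\HF\phi_y=-(\nabla+i\tilde A)^2g_s
 =\big(-\Delta+\tfrac14h^2|u|^2-\tfrac i2u^\perp\cdot\nabla h\big)g_s.
\]
We combine this with \eqref{osc} and with the identity
\[
 \LF-W(y)=\HF-(2q+1)\Bb(y)+(V-\bb)(x)-(V-\bb)(y).
\]
The result is $(\LF-W(y))\phi_y=r\phi_y$, where $r$ is the function
\begin{align*}
 r={}&\tfrac14(h^2-s^2)|u|^2-\tfrac i2u^\perp\cdot\nabla h+(2q+1)(s-\Bb(y))\\
 &+(V-\bb)(x)-(V-\bb)(y).
\end{align*}

For $0\le t\le1$ we have $\jp y\le\sqrt2\,\jp{y+tu}\jp u$. So, by \eqref{hyp},
$|\nabla\bb|+|\nabla V|\le C\jp y^\gamma\jp u^{|\gamma|}$ on the segment from
$y$ to $x$. It follows that each of
\[
 h-\Bb(y),\qquad \nabla h,\qquad (V-\bb)(x)-(V-\bb)(y)
\]
is at most $C\jp y^\gamma\jp u^{|\gamma|+1}$ in modulus. As $h$ and $s$ are
bounded, \eqref{gauss} now gives
\[
 |r\phi_y|\le C\jp y^\gamma\jp u^{|\gamma|+3}e^{-c|u|^2}.
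\]
Taking the $L_2$ norm in $x$ proves both statements.
\end{proof}

\section{Approximate reproducing formula}

By analogy with \eqref{proj}, we set $(Sf)(y)=(f,\phi_y)$. We show that $S$
almost reproduces the eigenfunctions whose eigenvalues are close to the Landau
level. No rate of convergence will be needed.

\begin{proposition}\label{repr}
The operator $S$ is bounded in $L_2$. If $e_1,e_2,\dots$ is an infinite
orthonormal sequence with $\LF e_j=\mu_je_j$ and $\mu_j\to0$, then
$\|Se_j-e_j\|\to0$.
\end{proposition}

\begin{proof}
For each $u\in\R^2$, define a function $m_u$ by
$m_u(y+u)=\overline{(\phi_y-\phi_y^\circ)(y+u)}$. Then
$(Sf-P^\circ f)(y)=\int(m_uf)(y+u)\,du$, and Minkowski's inequality gives
\begin{equation}\label{mink}
 \|Sf-P^\circ f\|\le\int_{\R^2}\|m_uf\|\,du.
\end{equation}
By \eqref{proj} and \eqref{phi},
\[
 |m_u(y+u)|=\Big|e^{-i\int_0^1a(y+tu)\cdot u\,dt}\,g_{s(y)}(u)-g_{\Bn}(u)\Big|.
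\]
Hence $|m_u|\le Ce^{-c|u|^2}$, and $S$ is bounded. Moreover, for fixed $u$ the
function $m_u$ tends to zero at infinity, because $a\to0$ and $s\to\Bn$ there.

The sequence $e_j$ tends weakly to zero, so
$Ke_j=(\mu_j-i)K(\LF-i)^{-1}e_j$ tends to zero in norm for every $\LF$-compact
operator $K$. We use this twice, by Lemma~\ref{compact}. With $K=m_u$,
\eqref{mink} and dominated convergence give $\|Se_j-P^\circ e_j\|\to0$. With
$K=\LF^\circ-\LF$, we get $\|\LF^\circ e_j\|\to0$, and thus
\[
 \|e_j-P^\circ e_j\|\le(2\Bn)^{-1}\|\LF^\circ e_j\|\to0.\qedhere
\]
\end{proof}

\section{Eigenvalues in the clusters}

Let $N(\lambda,\mu;T)$ be the number of eigenvalues of a self-adjoint operator
$T$ in $(\lambda,\mu)$, counted with multiplicity. For $\lambda>0$ we put
\[
 E_\pm(\lambda)=\frac{\Bn}{2\pi}\meas\{y\in\R^2:\ \pm(V+2q\bb)(y)>\lambda\}.
\]
The following statement contains Theorem~6.1 of \cite{RT2}.

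\begin{theorem}\label{main}
Let $\bb,V$ satisfy \eqref{hyp}; in particular, they may be any real functions
in $S_\beta$, $\beta<-2$. Fix $\lambda_\pm$ with
$0<\pm(\lambda_\pm-\Lambda_q)<2\Bn$, and set
\[
 N_+(\lambda)=N(\Lambda_q+\lambda,\lambda_+;\PF_-(V)),\quad
 N_-(\lambda)=N(\lambda_-,\Lambda_q-\lambda;\PF_-(V)).
\]
Then
\begin{equation}\label{est}
 N_\pm(\lambda)=O(\lambda^{2/\beta}),\qquad\lambda\to0+.
\end{equation}
Suppose in addition that, for one of the signs,
\begin{equation}\label{reg}
 \liminf_{\lambda\to0+}\lambda^{-2/\beta}E_\pm(\lambda)>0,\qquad
 \lim_{\ve\to0+}\limsup_{\lambda\to0+}
 \frac{E_\pm((1-\ve)\lambda)}{E_\pm(\lambda)}=1.
\end{equation}
Then, for that sign,
\begin{equation}\label{asymp}
 N_\pm(\lambda)\sim E_\pm(\lambda),\qquad\lambda\to0+.
\end{equation}
The same holds for $\HF(V)$, with $\Lambda_q,\lambda_\pm$ increased by $\Bn$
and $V$ replaced by $V+\bb$ in $E_\pm$. It also holds for $\PF_+(V)$, with
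$\Lambda_q,\lambda_\pm$ increased by $2\Bn$ and $V$ replaced by $V+2\bb$ in
$E_\pm$.
\end{theorem}

\begin{proof}
Since $\HF(V)=\PF_-(V+\bb)+\Bn$ and $\PF_+(V)=\PF_-(V+2\bb)+2\Bn$, only
$\PF_-(V)$ has to be considered. We treat the sign $+$ and drop it from $N_+$
and $E_+$. For the other sign, replace $\LF,W$ by $-\LF,-W$ and $\lambda_+$ by
$\lambda_-$ in what follows.

Let $d=|\lambda_+-\Lambda_q|$, and let $\mu_1\ge\mu_2\ge\dots$ be the
eigenvalues of $\LF$ in $(0,d)$, with orthonormal eigenfunctions $e_j$. This
sequence is finite or tends to zero. We write $\chi_J(\LF)$ for the spectral
projection corresponding to a Borel set $J$, and we evaluate in two ways the
quantity
\begin{equation}\label{double}
 \Sigma(\lambda)=\sum_{j\le N(\lambda)}\int_{\R^2}|(e_j,\phi_y)|^2dy
 =\int_{\R^2}\|\chi_{(\lambda,d)}(\LF)\phi_y\|^2dy.
\end{equation}

Consider first the sum. Its terms are $\|Se_j\|^2$. If there are infinitely
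many $\mu_j$, these terms tend to $1$ by Proposition~\ref{repr}, and so does
their arithmetic mean $\Sigma(\lambda)/N(\lambda)$. Otherwise $\Sigma$ and $N$
are both bounded. In either case,
\begin{equation}\label{first}
 N(\lambda)=(1+o(1))\Sigma(\lambda)+O(1),\qquad\lambda\to0+.
\end{equation}

Now consider the integral. Let $0<\ve<1$, $0<\lambda<d/4$ and
$\tau=\ve\lambda$. If the distance from $W(y)$ to $J$ is at least $\tau$, then
the spectral theorem and Proposition~\ref{quasi} give
\[
 \|\chi_J(\LF)\phi_y\|^2\le\omega(y):=\min\{\rho,\,C\tau^{-2}|y|^{2\gamma}\}.
\]
We apply this to $J=(\lambda,d)$ and to its complement. Thus the last integrand
in \eqref{double}, which always lies in $[0,\rho]$, is
\begin{itemize}
\item at most $\omega(y)$ where $W(y)\le(1-\ve)\lambda$,
\item at least $\rho-\omega(y)$ where $(1+\ve)\lambda<W(y)\le d/2$.
\end{itemize}
The substitution $y=\tau^{1/\gamma}z$ shows that
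$\int\omega\,dy=C\tau^{2/\gamma}$, the integral being finite since $\gamma<-1$.
For fixed $\ve$ this is $o(\lambda^{2/\beta})$, since $\gamma<\beta<0$. The
constant $E(d/2)$ is $o(\lambda^{2/\beta})$ as well. Integration in $y$
therefore yields
\begin{equation}\label{second}
 E((1+\ve)\lambda)-o(\lambda^{2/\beta})\le\Sigma(\lambda)
 \le E((1-\ve)\lambda)+o(\lambda^{2/\beta}).
\end{equation}

By \eqref{hyp}, $E(\lambda)\le C\lambda^{2/\beta}$. So \eqref{first} and
\eqref{second} prove \eqref{est}.

Finally, assume \eqref{reg}, and denote the upper limit there by $\kappa(\ve)$.
For $\lambda'=(1+\ve)\lambda$ we have $(1-\ve)\lambda'<\lambda$, so
$E(\lambda)\le E((1-\ve)\lambda')$ and
$\liminf E(\lambda')/E(\lambda)\ge1/\kappa(\ve)$. We divide \eqref{first} and
\eqref{second} by $E(\lambda)\ge c\lambda^{2/\beta}$ and obtain
\[
 \frac1{\kappa(\ve)}\le\liminf_{\lambda\to0+}\frac{N(\lambda)}{E(\lambda)}
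 \le\limsup_{\lambda\to0+}\frac{N(\lambda)}{E(\lambda)}\le\kappa(\ve).
\]
Letting $\ve\to0$ gives \eqref{asymp}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber} F.~A. Berezin, \emph{Covariant and contravariant symbols of
operators}, Math. USSR Izv. \textbf{6} (1972), 1117--1151.

\bibitem{Bes} A. Besch, \emph{Eigenvalues in spectral gaps of the
two-dimensional Pauli operator}, J. Math. Phys. \textbf{41} (2000), 7918--7931.

\bibitem{Cha} L. Charles, \emph{On the spectrum of non degenerate magnetic
Laplacian}, arXiv:2109.05508.

\bibitem{CN} H.~D. Cornean, G. Nenciu, \emph{On eigenfunction decay for two
dimensional magnetic Schr\"odinger operators}, Comm. Math. Phys. \textbf{192}
(1998), 671--685.

\bibitem{Fock} V. Fock, \emph{Bemerkung zur Quantelung des harmonischen
Oszillators im Magnetfeld}, Z. Phys. \textbf{47} (1928), 446--448.

\bibitem{Ivr} V. Ivrii, \emph{Microlocal Analysis and Precise Spectral
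Asymptotics}, Springer, Berlin, 1998.

\bibitem{Iwa} A. Iwatsuka, \emph{The essential spectrum of two-dimensional
Schr\"odinger operators with perturbed constant magnetic fields}, J. Math.
Kyoto Univ. \textbf{23} (1983), 475--480.

\bibitem{IT1} A. Iwatsuka, H. Tamura, \emph{Asymptotic distribution of
eigenvalues for Pauli operators with nonconstant magnetic fields}, Duke Math.
J. \textbf{93} (1998), 535--574.

\bibitem{IT2} A. Iwatsuka, H. Tamura, \emph{Asymptotic distribution of negative
eigenvalues for two dimensional Pauli operators with nonconstant magnetic
fields}, Ann. Inst. Fourier \textbf{48} (1998), 479--515.

\bibitem{LS} H. Leinfelder, C.~G. Simader, \emph{Schr\"odinger operators with
singular magnetic vector potentials}, Math. Z. \textbf{176} (1981), 1--19.

\bibitem{Lieb} E.~H. Lieb, \emph{The classical limit of quantum spin systems},
Comm. Math. Phys. \textbf{31} (1973), 327--340.

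\bibitem{LSY} E.~H. Lieb, J.~P. Solovej, J. Yngvason, \emph{Asymptotics of
heavy atoms in high magnetic fields. II. Semiclassical regions}, Comm. Math.
Phys. \textbf{161} (1994), 77--124.

\bibitem{MPR} M. M\u antoiu, R. Purice, S. Richard, \emph{Coherent states in
the presence of a variable magnetic field}, arXiv:0911.2451.

\bibitem{Nen} G. Nenciu, \emph{On asymptotic perturbation theory for quantum
mechanics: almost invariant subspaces and gauge invariant magnetic perturbation
theory}, J. Math. Phys. \textbf{43} (2002), 1273--1298.

\bibitem{Rai} G.~D. Raikov, \emph{Eigenvalue asymptotics for the Schr\"odinger
operator with homogeneous magnetic potential and decreasing electric potential.
I. Behaviour near the essential spectrum tips}, Comm. Partial Differential
Equations \textbf{15} (1990), 407--434.

\bibitem{RW} G.~D. Raikov, S. Warzel, \emph{Quasi-classical versus
non-classical spectral asymptotics for magnetic Schr\"odinger operators with
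decreasing electric potentials}, Rev. Math. Phys. \textbf{14} (2002),
1051--1072.

\bibitem{RT1} G. Rozenblum, G. Tashchiyan, \emph{On the spectral properties of
the perturbed Landau Hamiltonian}, Comm. Partial Differential Equations
\textbf{33} (2008), 1048--1081.

\bibitem{RT2} G. Rozenblum, G. Tashchiyan, \emph{On the spectral properties of
the Landau Hamiltonian perturbed by a moderately decaying magnetic field}, in:
Spectral and Scattering Theory for Quantum Magnetic Systems, Contemp. Math.
\textbf{500}, Amer. Math. Soc., 2009; arXiv:0901.3036.

\end{thebibliography}

\end{document}
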